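\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\git}{/\!\!/}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ort}{O}
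\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\title{Higgs bundles over elliptic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $\Gamma$ act on an elliptic curve and let $G$ be a complex reductive group, connected or not. We prove that every connected component of the reduced moduli space of semistable $\Gamma$-equivariant $G$-Higgs bundles is isomorphic to a finite quotient of the cotangent bundle of an abelian variety. No normalization is needed. The moduli scheme can have nilpotents once $\Gamma$ acts with rotations, and for the classical groups we determine exactly the points where it is reduced. We also describe the fibres of the Hitchin map.
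\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By work of Atiyah \cite{At}, Laszlo \cite{La} and Friedman and Morgan \cite{FM}, the moduli spaces of semistable principal bundles over an elliptic curve $X$ are finite quotients of abelian varieties. Franco, Garc\'ia-Prada and Newstead \cite{FGN1} found the counterpart for Higgs bundles. For a classical group $G$ and a topological type $d$ they gave a bijective morphism
\begin{equation}\label{eq FGN}
T^*Z_{G,d}/\Gamma_{G,d}\longrightarrow \Mm(G)_d,
\end{equation}
with $Z_{G,d}$ a power of $X$ and $\Gamma_{G,d}$ finite, and showed that it is the normalization of the moduli space. For connected reductive groups this is due to Thaddeus \cite{Th} in degree $0$ and to \cite{FGN2} in general. The theorems on the commuting scheme of Joseph \cite{Jo}, Li, Nadler and Yun \cite{LNY} and Sempliner and Yang \cite{SY} now imply that \eqref{eq FGN} is an isomorphism.

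\medskip

We extend the isomorphism to the orbifolds $[X/\Gamma]$, where $\Gamma$ is any finite group acting on the curve $X$, not necessarily faithfully. Let $m\in\{1,2,3,4,6\}$ be the order of the character by which $\Gamma$ acts on $H^0(X,K_X)$. For $\Gamma=\mu_m$ and $m>1$ one obtains the projective line with orbifold points of orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Write $\Mm_\Gamma(G)$ for the moduli scheme of semistable $G$-Higgs bundles on $[X/\Gamma]$, of all topological types.

\begin{thmA}
Let $G$ be a complex reductive group, possibly disconnected. Every connected component of $\Mm_\Gamma(G)_\red$ is isomorphic to $T^*Z/\Ww$, where $Z$ is an abelian variety isogenous to a power of $X$ and $\Ww$ is a finite group of automorphisms of the variety $Z$. If $m=1$, then $\Mm_\Gamma(G)$ is reduced.
\end{thmA}

One would like to remove the subscript ``$\red$''. This is impossible for every $m>1$ [Proposition \ref{pr examples}]. For the groups of \cite{FGN1} we find the exact obstruction. The endomorphism algebra of a polystable Higgs bundle splits into factors, and each factor has a \emph{defect}, a non-negative integer read off from the multiplicities of the eigenvalues of the $\Gamma$-action [Definition \ref{df defect}].

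\begin{thmB}
Let $G$ be $\GL(N,\CC)$, $\SL(N,\CC)$, $\PGL(N,\CC)$, $\Sp(2N,\CC)$, $\Ort(N,\CC)$ or $\SO(N,\CC)$. The scheme $\Mm_\Gamma(G)$ is reduced at the class of a polystable Higgs bundle $E$ if and only if every factor of $E$ has defect $0$. In particular, Theorem A holds for the scheme $\Mm_\Gamma(G)$ itself if $m\le 2$ or if $G$ is one of the first three groups.
\end{thmB}

For exceptional groups and $m>1$ we do not determine the reduced locus.

\medskip

The closest earlier work on these orbifolds is that of Groechenig \cite{Gr}, who identified certain moduli spaces of parabolic Higgs vector bundles on them with Hilbert schemes of points. Locally, $\Mm_\Gamma(G)$ is a finite quotient of the symplectic reduction attached to one of Vinberg's $\theta$-representations. Bulois, Lehn, Lehn and Terpereau \cite{BLLT} conjectured that such a reduction, with its reduced structure, is a finite quotient of a vector space. They proved this in the stable locally free case and in rank at most one, and found a non-reduced example. The case $m=2$ is due to Tevelev \cite{Te}, and the case of quivers follows from Crawley-Boevey \cite{CB}. We need the statement for all gradings of period $3$, $4$ and $6$, so we include a proof. Our use of determinants and Pfaffians to prove reducedness follows Vaccarino \cite{Va} and Chen and Ng\^o \cite{CN}. Nadimpalli and Pattanayak applied that method to several classical symmetric pairs.

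\medskip

The contents are as follows.

Section \ref{sc review} recalls the facts on graded Lie algebras that we use and defines the defect. Section \ref{sc higgs} introduces the moduli scheme and computes its completed local rings [Proposition \ref{pr local}].

In Section \ref{sc description} we study the local model for classical gradings [Theorem \ref{tm criterion}] and then prove Theorems A and B. Section \ref{sc hitchin} treats the Hitchin map [Proposition \ref{pr hitchin}].

The Appendix contains the invariant theory needed for the types $E_6$, $E_7$ and $E_8$. It is not used for Theorem B. All schemes are over $\CC$.

\section{Review on graded Lie algebras}\label{sc review}

\subsection{Cartan subspaces and commuting pairs}\label{sc cartan}

Let $m\in\{1,2,3,4,6\}$ and $\zeta=e^{2\pi i/m}$. Let $H$ be a connected reductive group with Lie algebra $\fh$, and let $\theta$ be an automorphism of $H$ with $\theta^m=1$. The $\zeta^i$-eigenspaces $\fh_i$ form a \emph{grading of period $m$}. Put $H_0=(H^\theta)^\circ$. An invariant form identifies $\fh_{-1}$ with $\fh_1^*$.

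A \emph{Cartan subspace} $\fc\subset\fh_1$ is a maximal subspace of commuting semisimple elements. Vinberg \cite{Vi} proved the following.
\begin{itemize}
\item All Cartan subspaces are $H_0$-conjugate. Their dimension $r$ is called the \emph{rank}.
\item The group $W=N_{H_0}(\fc)/Z_{H_0}(\fc)$ is a finite complex reflection group, and restriction gives $\CC[\fh_1]^{H_0}\cong\CC[\fc]^W$.
\item Every fibre of $\fh_1\to\fh_1\git H_0$ consists of finitely many orbits.
\end{itemize}

Choose a $\theta$-stable Cartan subalgebra $\ft\supset\fc$. Then $\fc=\ft_1$, and $\fc^\vee:=\ft_{-1}\cong\fc^*$ is its complex conjugate with respect to the cocharacter lattice. So $\fc^\vee$ is the part of degree $-1$ of $\Lie S$, where $S$ is the smallest torus with $\fc\subset\Lie S$. Set
\[
U=\fh_1\times\fh_{-1},\qquad \fa=\fc\times\fc^\vee,\qquad \mu:U\to\fh_0,\quad \mu(x,y)=[x,y].
\]
Taking the fibre $\mu^{-1}(0)$ as a scheme, put
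\[
A=\CC[\mu^{-1}(0)]^{H_0},\qquad R=\CC[\fa]^W,
\]
and let $B\subset R$ be the image of the restriction map $A\to R$.

\begin{theorem}\label{tm known}
\begin{enumerate}[(i)]
\item {\rm(\cite[Propositions 3.3 and 3.5]{BLLT})} The points of $\fa$ have closed $H_0$-orbits. The algebra $B$ separates the $W$-orbits in $\fa$ and is closed under the Poisson bracket.
\item One has $B=R$ if $r\le1$ {\rm(\cite[Proposition 3.4]{BLLT})}, if $m=2$ {\rm(\cite{Te})}, or if the general $H_0$-orbit in $\fh_1$ is closed with finite stabilizer {\rm(\cite[Theorem 1.2]{BLLT})}. The last condition holds when $m\ge3$ and $\fc\oplus\fc^\vee=\ft$.
\item If $m=1$, then $A\to R$ is an isomorphism {\rm(\cite{Jo} with \cite{LNY} or \cite[Theorem 1.2]{SY})}.
\end{enumerate}
\end{theorem}

We also use Luna's criterion \cite{Lu}. If a reductive group acts on an affine variety and a point is fixed by a finite subgroup, then its orbit is closed if and only if its orbit under the centralizer of that subgroup is closed.

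\begin{lemma}\label{lm nil}
The kernel of $A\to R$ is the nilradical of $A$.
\end{lemma}

\begin{proof}
We must show that every closed orbit $H_0(x,y)\subset\mu^{-1}(0)$ meets $\fa$. Apply Luna's criterion to the automorphism $(\zeta^{-1}\theta,\zeta\theta)$ of $\fh\times\fh$. It shows that the $H$-orbit of the commuting pair $(x,y)$ is closed, so $x$ and $y$ are semisimple. Hence they lie in a $\theta$-stable Cartan subalgebra $\ft'$. After conjugation $\ft'_1\subset\fc$. Every torus whose Lie algebra contains $\ft'_1$ also has $\ft'_{-1}$ in its Lie algebra, so $\ft'_{-1}\subset\fc^\vee$.
\end{proof}

The algebras $A$, $B$ and $R$ are tensor products over the centre of $\fh$ and the $\theta$-orbits of its simple ideals. An orbit of $l$ ideals contributes the same as one of them, graded by $\theta^l$ with period $m/l$.

\subsection{Classical gradings}\label{sc classical}

Let $m\ge2$. A grading is \emph{classical} if it is of one of the following kinds. In each we define integers $n$ and $k$, and we require $s^n$ to be a scalar.
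\begin{enumerate}[(a)]
\item $\fh=\mathfrak{gl}(V)$ and $\theta=\Ad s$. Here $n=k=m$.
\item $\fh=\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$, and $\theta=\Ad s$ for an isometry $s$. Here $n=m$ and $k=\operatorname{lcm}(2,m)$.
\item $\fh=\mathfrak{gl}(V)$ and $\theta(x)=-x^\dagger$, where $\dagger$ is the adjoint for a non-degenerate bilinear form, and $\theta^2=\Ad s$. Here $n=m/2$ and $k$ is the order of $-\zeta$.
\end{enumerate}
These cover the simple algebras of types $A$ to $D$, except for the triality gradings of $D_4$. We recall their structure from \cite[\S7]{Vi}.

The eigenspaces of $s$ give $V=\bigoplus_{j\in\ZZ/n}V_j$, and $\fh_{\pm1}$ maps $V_j$ to $V_{j\pm1}$. We call the indices \emph{vertices}, and we allow $V_j=0$. In (b) and (c) the form pairs $V_j$ with one space $V_{j^*}$. A vertex with $j=j^*$ is \emph{orthogonal} or \emph{symplectic}, according to the form on $V_j$. The group $H_0$ acts as the identity component of a product $\widehat H_0$, which has a factor $\Ort(V_j)$ or $\Sp(V_j)$ for each such vertex and a factor $\GL(V_j)$ for each other vertex up to duality. The space $\fh_1$ has one summand for each arrow $j\to j+1$ up to duality. The summand is $\Hom(V_j,V_{j+1})$, unless $j+1=j^*$, when it is $S^2V_j^*$ or $\Lambda^2V_j^*$.

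Call a vertex \emph{skew} if it is symplectic or is an end of an arrow of type $\Lambda^2$. Put $\delta=2$ if there is a skew vertex and $\delta=1$ otherwise. If $\delta=1$, then $k=n$. If $\delta=2$ and there is an orthogonal vertex, then it is unique and $k=2n$. The rank is
\[
r=\min_j\lfloor\dim V_j/\delta\rfloor .
\]
There is a graded decomposition $V=V^{(0)}\oplus V^{(1)}\oplus\dots\oplus V^{(r)}$, orthogonal in (b) and (c), with $\dim V^{(i)}_j=\delta$ for all $i\ge1$ and all $j$. The points of $\fa$ vanish on $V^{(0)}$ and act on $V^{(i)}$ as $(x_iJ_i,\,y_iJ_i^{-1})$. Here $x_i,y_i$ are coordinates on $\fa$, and the eigenvalues of $J_i$ are the $k$-th roots of unity, with equal multiplicities.

\begin{definition}\label{df defect}
{\rm Let $\rho_j=\lfloor\dim V_j/2\rfloor$ if the vertex $j$ is skew, and $\rho_j=\dim V_j$ otherwise. The \emph{defect} of the grading is $\min_j\rho_j-r\ge0$. A grading of period $1$ has defect $0$.}
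\end{definition}

The defect vanishes if no vertex is skew or if all vertices are skew. So it vanishes in case (a) and whenever $m=2$.

\section{Higgs bundles over elliptic orbifolds}\label{sc higgs}

\subsection{Equivariant Higgs bundles}

A $G$-Higgs bundle on $[X/\Gamma]$ is a pair $E=(P,\varphi)$, where $P$ is a $\Gamma$-equivariant principal $G$-bundle on $X$ and $\varphi\in H^0(X,\ad P\otimes K_X)^\Gamma$. It is \emph{semistable} or \emph{polystable} if the Higgs vector bundle $(\ad P,\ad\varphi)$ on $X$ is so.

Equivariant moduli spaces are discussed in \cite{BBG}. The following construction fixes the scheme structure. Let $D\subset X$ be a $\Gamma$-orbit. The semistable $G$-Higgs bundles on $X$ with a framing along $D$ are represented by a scheme $\Rr$. The usual moduli space is the separated good quotient $\Rr\git G^D$, and the closed orbits are the polystable ones (see \cite[\S9]{Si} and \cite{Sc}).

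The group $G^D\rtimes\Gamma$ acts on $\Rr$. An equivariant structure on a point of $\Rr$ is a splitting $\sigma:\Gamma\to G^D\rtimes\Gamma$ whose image fixes that point. The splittings are rigid and form finitely many $G^D$-conjugacy classes. Therefore the moduli scheme is
\[
\Mm_\Gamma(G)=\bigsqcup_{[\sigma]}\ \Rr^{\sigma(\Gamma)}\git Z_{G^D}(\sigma).
\]
By Luna's criterion, its points are the isomorphism classes of polystable $G$-Higgs bundles on $[X/\Gamma]$.

\subsection{Local structure of the moduli spaces}

Let $E$ be polystable. The group $\Aut(E)$ of automorphisms of the underlying Higgs bundle on $X$ is reductive, and $\Gamma$ acts on it. Denote its Lie algebra by $\mathfrak{aut}(E)$. Fix a non-zero holomorphic form $dz$ on $X$ and let $\Gamma_0\subset\Gamma$ be its stabilizer. The cyclic group $\Gamma/\Gamma_0$ acts on $H=(\Aut(E)^{\Gamma_0})^\circ$. A suitable generator $\theta$ gives a grading of period $m$ with
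\[
\fh_1\,dz=(\mathfrak{aut}(E)\,dz)^\Gamma,\qquad \fh_{-1}\,d\bar z=(\mathfrak{aut}(E)\,d\bar z)^\Gamma,\qquad H_0=(\Aut(E)^\Gamma)^\circ .
\]
We use the notation of Section \ref{sc cartan} for this grading. For $\xi=(x,y)\in\mu^{-1}(0)$, let $E_\xi$ be the equivariant Higgs bundle with holomorphic structure $\bar\partial_P+y\,d\bar z$ and Higgs field $\varphi+x\,dz$.

\begin{proposition}\label{pr local}
The family $E_\xi$ identifies the completion of $\mu^{-1}(0)\git\Aut(E)^\Gamma$ at $0$ with the completion of $\Mm_\Gamma(G)$ at $[E]$.
\end{proposition}

\begin{proof}
The deformations of $E$ are governed by the $\Gamma$-invariant part of the differential graded Lie algebra of $\ad P$-valued forms, with differential $\bar\partial_P+[\varphi,\cdot\,]$. By \cite[Section 4.1]{FGN1}, $(\ad P,\ad\varphi)$ is a sum of Higgs line bundles of degree $0$. The non-trivial summands have no hypercohomology, and the trivial ones add up to $\mathfrak{aut}(E)\otimes\Oo_X$. So the inclusion of the subalgebra $\mathfrak{aut}(E)\otimes\Lambda[dz,d\bar z]$, whose differential is zero, is an equivariant quasi-isomorphism.

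The Maurer--Cartan scheme of the $\Gamma$-invariant part of this subalgebra is $\mu^{-1}(0)$. By \cite{GM}, the family $E_\xi$ is therefore an $\Aut(E)^\Gamma$-equivariant miniversal deformation of $E$. Its completion at $0$ is then that of a Luna slice in $\Rr^{\sigma(\Gamma)}$. The statement follows by taking invariants, as in \cite[\S10]{Si}.
\end{proof}

\section{Description of the moduli spaces}\label{sc description}

\subsection{The local model for classical gradings}

Consider a classical grading. Give $x^ay^b\in\CC[x,y]$ the weight $a-b\in\ZZ/k$. Let $C$ be the part of weight $0$, let $C_+\subset C$ be the ideal of the origin, and for $k$ even let $M$ be the part of weight $k/2$. We regard the spaces of symmetric tensors $S^rC$ and $S^rM$ as subspaces of $\CC[\fa]=\CC[x,y]^{\otimes r}$.

Polynomials in $x,y$ can be evaluated on the universal commuting pair over $\mu^{-1}(0)$. For a monomial of positive degree, the trace on $V_j$ does not depend on $j$, since $\tr_{V_j}(xg)=\tr_{V_{j-1}}(gx)$ and likewise for $y$. For $f\in C_+$ define $p(f),e_d(f)\in A$ by
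\begin{equation}\label{eq e_d}
p(f)=\tfrac1\delta\tr_{V_j}f(x,y),\qquad \sum_{d\ge0}e_d(f)t^d={\det}_{V_j}\bigl(1+tf(x,y)\bigr)^{1/\delta}.
\end{equation}
Newton's formulae express $e_d(f)$ in the $p(f^i)$. On $\fa$, the functions $p(f)$ and $e_d(f)$ are the sum and the $d$-th elementary symmetric function of the $f(x_i,y_i)$. Let $A^+\subset A$ be the algebra of $\widehat H_0$-invariants.

\begin{lemma}\label{lm generators}
The $p(f)$ generate $A^+$. Moreover $A=A^+$, except possibly in two cases:
\begin{itemize}
\item $\delta=1$ and there are two orthogonal vertices of the same dimension $a>0$;
\item $\delta=2$ and there is an orthogonal vertex of dimension $2a>0$.
\end{itemize}
In these cases $A=A^+\oplus A^-$, where $A^-$ is spanned by the elements $\Delta(u)$, $u\in M$. Here $\Delta(u)$ is the determinant of $u(x,y)$ between the two orthogonal vertices in the first case, and its Pfaffian at the orthogonal vertex in the second.
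\end{lemma}

\begin{proof}
By the first fundamental theorem \cite{We}, $A$ is spanned by complete contractions of copies of $x$ and $y$ with at most one volume form at each orthogonal vertex. Since $x$ and $y$ commute, each strand of a contraction is a monomial.

A monomial that preserves the spaces $V_j$ either lies in $C$ or has weight $n=k/2$. In cases (b) and (c) it is self-adjoint in the first situation and skew-adjoint in the second. A skew-adjoint monomial has trace zero on $V$, hence on each $V_j$. This proves the first assertion.

A strand with both ends on one volume form gives zero unless it is skew-adjoint. So contractions with volume forms survive only in the two cases listed, where they are $A^+$-multiples of polarizations of $\Delta$. The span of the $\Delta(u)$ is already an $A^+$-module, because $\Delta((1+tf)u)=\Delta(u)\sum_de_d(f)t^d$.
\end{proof}

\begin{proposition}\label{pr classical}
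For a classical grading, $B=R$.
\end{proposition}

\begin{proof}
Power sums generate $S^rC$, so $A^+$ maps onto $S^rC$. This is the ring of invariants of the monomial group $G(k,1,r)$. In the two special cases $a\ge r$. If $a>r$, then $\Delta(u)$ vanishes on $\fa$. If $a=r$, it restricts to a fixed non-zero multiple of $\prod_iu(x_i,y_i)$, and then $B=S^rC\oplus S^rM$ is the ring of invariants of $G(k,2,r)$. So $B$ is always the ring of invariants of a finite group. That group is $W$ by Theorem \ref{tm known}(i).
\end{proof}

\begin{theorem}\label{tm criterion}
For a classical grading, $A$ is reduced if and only if the defect is $0$. If the defect is positive, $e_{r+1}(xy)$ is a non-zero nilpotent element.
\end{theorem}

\begin{proof}
Suppose first that $\rho_j=r$ for some $j$. We show that $A^+$ and $A^-$ inject into $R$. Their images $S^rC$ and $S^rM$ (or $0$) meet trivially, so this suffices.

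\emph{The algebra $A^+$.} The polarizations of the $e_d(f)$ are the monomial multisymmetric functions with $d$ parts. Hence the relations among the power sums in $S^rC$ are spanned by the $e_d(f)$ with $d>r$. We must therefore show that the series \eqref{eq e_d} is a polynomial of degree at most $r$.

If $j$ is not skew and $\delta=1$, this holds because $\dim V_j=r$. If $j$ is not skew and $\delta=2$, then $r=\dim V_j\ge2r$, so $V_j=0$ and the series is $1$. If $j$ is symplectic, then $f(x,y)$ is self-adjoint on $V_j$, and the series is a Pfaffian of size $2r$.

There remains the case of an arrow of type $\Lambda^2$ with $k\ge2$. If $u$ and $v$ have weights $1$ and $-1$, then $u(x,y)$ and $v(x,y)$ take values in $\fh_1$ and $\fh_{-1}$. So $uv$ acts on $V_j$ as a product of two skew-symmetric matrices. The expansion of $\det(1+tuv)^{1/2}$ in principal sub-Pfaffians gives $e_d(uv)=0$ for $2d>\dim V_j$, that is, for $d>r$.

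Now a general $f\in C_+$ has non-degenerate quadratic part $u_1v_1$, with $u_1,v_1$ linear of weights $1,-1$. Every element of $C_+$ has the form $u_1v'+u'v_1$ with $u',v'$ of weights $1,-1$. Solving degree by degree, we obtain $f=uv$ up to terms of arbitrarily high order. Each homogeneous component of $e_d(f)$ is a polynomial function of a finite jet of $f$. It follows that $e_d(f)=0$ for all $f\in C_+$ and all $d>r$.

\emph{The module $A^-$.} If $a=r$, then $\Delta$ gives a surjection $S^rM\to A^-$ whose composite with restriction is injective. So $A^-$ injects into $R$.

Let $a>r$. We claim that $A^-=0$. Number the vertices so that $0$ is orthogonal and $0<j\le n/2$. Then $V_{-j}=V_j^*$ and
\[
\dim V_j\le\delta r+\delta-1<\delta a=\dim V_0 .
\]
Apply $x^j$ to $p$ of the indices of the volume element of $V_0$, and $y^j$ to the other $q$. The result is a tensor $T_{p,q}\in\Lambda^pV_j\otimes\Lambda^qV_j^*$ with coefficients in $\CC[\mu^{-1}(0)]$. Its contraction vanishes, because $x^jy^j$ is self-adjoint on $V_0$. The contraction map on $\Lambda^pV_j\otimes\Lambda^qV_j^*$ is injective for $p+q>\dim V_j$, so $T_{p,q}=0$.

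Every monomial in $M$ is divisible by $x^{k/2}$ or by $y^{k/2}$, and $\delta j\le k/2$. Therefore every polarization of $\Delta$ at monomials factors through some $T_{p,q}$. This proves the claim.

\emph{Positive defect.} Put $d=r+1$, so that $\rho_j\ge d$ for all $j$. Increase every $\dim V_j$ by $\delta$ to obtain a grading of the same kind and of rank $d$, with corresponding objects $U'$ and $A'^+$. We claim that restriction from $U'$ to $U$ is bijective on the invariants of degree $2d$ of the full groups $\widehat H_0$. It is enough to enlarge one vertex, together with its dual, at a time.

Positive defect forces $n>1$. So at an orthogonal or symplectic vertex, $U$ is a sum of copies of $V_j$ and trivial modules. The invariants of copies of $V_j$ are generated by the pairings, and by the second fundamental theorem \cite{We} the first relations have degree $2(\rho_j+1)>2d$.

At any other vertex, write $U=U_+\oplus U_-\oplus U_0$, where $U_+$ is polynomial in $V_j$, $U_-$ is polynomial in $V_j^*$, and $U_0$ is trivial. The invariants pair a Schur module of shape $\lambda$ in $S^bU_+$ with its dual in $S^cU_-$, where $b+c\le2d$. The shape $\lambda$ has at most $\min(b,c)\le d$ rows if $j$ is not skew, and at most $2d$ rows if $j$ is skew. In both cases it has at most $\dim V_j$ rows, so it survives restriction. This proves the claim.

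By the first fundamental theorem, every equivariant polynomial map $U\to\fh_0$ extends to $U'$. So the invariants in the ideal of $\mu$ correspond under this bijection, and $A'^+\to A^+$ is bijective in degree $2d$. The element $e_d(xy)$ is non-zero in $A'^+$, since it restricts to $\prod_{i=1}^dx_iy_i$. Hence it is non-zero in $A^+$. It vanishes on $\fa$, so it is nilpotent by Lemma \ref{lm nil}.
\end{proof}

\subsection{The moduli space for a reductive group}

\begin{proposition}\label{pr restriction}
For every grading of period $1$, $2$, $3$, $4$ or $6$, restriction gives $A_\red\cong R$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm nil} we need $B=R$, and we may assume that $\fh$ is simple. After Theorem \ref{tm known} and Proposition \ref{pr classical}, there remain the non-classical gradings with $m\ge3$ and $4\le2r<\dim\ft$. For these, $\fh$ has type $E_6$, $E_7$ or $E_8$. They are listed in Lemma \ref{lm types} and treated in Propositions \ref{pr 2A2}, \ref{pr D4}, \ref{pr E7} and \ref{pr E8}.
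\end{proof}

\begin{proof}[Proof of Theorem A]
Write $\Mm=\Mm_\Gamma(G)_\red$. For $E$ polystable, let $W_E$ be the finite group induced on $\fa$ by the normalizer of $\fc$ in $\Aut(E)^\Gamma$. Cartan subspaces are conjugate, so Propositions \ref{pr local} and \ref{pr restriction} show that $\xi\mapsto[E_\xi]$ gives an isomorphism of analytic germs
\begin{equation}\label{eq germ}
(\fa/W_E,0)\cong(\Mm,[E]).
\end{equation}
Thus $\Mm$ is normal, and the rank $r$ is constant on each connected component. If $m=1$, the scheme $\Mm_\Gamma(G)$ is reduced by Proposition \ref{pr local} and Theorem \ref{tm known}(iii).

Fix $E$, with its $\Gamma$-stable torus $S\subset\Aut(E)$. For $\xi\in\fa$, the Higgs bundle $E_\xi$ is the twist of $E$ by a topologically trivial $S$-Higgs bundle. Its adjoint bundle is again a sum of Higgs line bundles of degree $0$, so $E_\xi$ is polystable. We obtain a holomorphic map $\nu:\fa\to\Mm$.

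The torus $S$ acts on every $E_\xi$, and $(E_\xi)_\eta=E_{\xi+\eta}$. Since the rank is constant, $\fc$ is a Cartan subspace for every $E_\xi$. By \eqref{eq germ}, near each point $\xi$ the map $\nu$ is the quotient by the finite group $W_{E_\xi}$, acting linearly with centre $\xi$.

Next we show that $\nu$ comes from an algebraic map. The space $\fc^\vee$ is the Lie algebra of the abelian variety
\[
Z_0=\bigl((\operatorname{Pic}^0(X)\otimes_\ZZ\Hom(\CC^*,S))^\Gamma\bigr)^\circ .
\]
The product of the $\Gamma$-translates of the Poincar\'e family is an algebraic family of equivariant $S$-bundles parametrized by $Z_0$. Its member at $\exp y$ is given by the operator $\bar\partial+|\Gamma|\,y\,d\bar z$. The equivariant structures agree as well, because they agree at $y=0$ and $H^1(\Gamma,S)$ is finite. So $\nu$ factors through an algebraic morphism $\fc\times(\fc^\vee/\Lambda_0)\to\Mm$, where $\fc^\vee/\Lambda_0\cong Z_0$.

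Let $\Pi$ be the group of affine transformations of $\fa$ that preserve $\nu$ and whose linear part is an element of $\GL(\fc)$, acting dually on $\fc^\vee$. Suppose that $\nu(\xi)=\nu(\xi')$. By conjugacy of Cartan subspaces, some isomorphism $E_\xi\cong E_{\xi'}$ carries $\fc$ to $\fc$. It preserves the pairing given by an invariant form on $\fg$, so it induces a linear map $w$ of the required kind. It also identifies $E_{\xi+\eta}$ with $E_{\xi'+w\eta}$ for all $\eta\in\fa$. Hence the fibres of $\nu$ are the $\Pi$-orbits.

By the local description of $\nu$, the stabilizer of $\xi$ in $\Pi$ is $W_{E_\xi}$, and the fibres are discrete. By algebraicity they are finite modulo $\Lambda_0$. Therefore $\Lambda_0$ has finite index in $\Pi$, and the group $\Lambda$ of translations in $\Pi$ is a lattice in $\fc^\vee$. Put
\[
Z=\fc^\vee/\Lambda,\qquad \Ww=\Pi/\Lambda .
\]
The abelian variety $Z$ is isogenous to $Z_0$, hence to a power of $X$. The finite group $\Ww$ acts affinely on $\fc$, so it has a fixed point. With this point as origin, its action on $\fc\times Z=T^*Z$ is induced by its action on $Z$.

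The resulting morphism $T^*Z/\Ww\to\Mm$ is injective and locally biholomorphic, so it is an open immersion. Compose it with the Hitchin map $\Mm\to\fg\git G$, which evaluates the invariant polynomials on $\varphi/dz$. The composite factors through $\fc/\Ww$. The map $\fc\to\fg\git G$ is finite, because evaluation at a point of $X$ embeds $\fc$ in a toral subalgebra of $\fg$ commuting with the value of $\varphi/dz$. So the composite is proper. Since $\Mm$ is separated, the open immersion is proper too, and its image is a connected component.
\end{proof}

\subsection{Reducedness for the classical groups}

Let $G$ be one of the groups in Theorem B and let $E$ be polystable. Consider the algebra of $\Gamma_0$-invariant endomorphisms of the associated Higgs vector bundle. For $\PGL(N,\CC)$ we use any lift, which does not affect this algebra. It is semisimple and is acted on by $\theta$. In the symplectic and orthogonal cases it has an adjoint involution commuting with $\theta$. Up to the centre, $\fh$ is this algebra or, respectively, its skew-adjoint part.

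Decompose the algebra into simple algebras, or simple algebras with involution. By the Skolem--Noether theorem, a $\theta$-orbit of $l$ summands gives a classical grading of period $m/l$, or a grading of period $1$. These gradings are the \emph{factors} of $E$.

\begin{proof}[Proof of Theorem B]
If all the defects vanish, then $A$ is reduced by Theorems \ref{tm criterion} and \ref{tm known}(iii). So is its subring of $\Aut(E)^\Gamma$-invariants.

Otherwise, add up the elements $e_{r+1}(xy)$ of the factors of positive defect, each taken with its own rank. They lie in different tensor factors of $A$, so the sum is a non-zero nilpotent. It is invariant under $\Aut(E)^\Gamma$, because this group acts by algebra automorphisms and so preserves traces. The ring is graded, so the sum remains non-zero in the completion at $0$. In both cases Proposition \ref{pr local} gives the result.

For the first three groups, all factors of period greater than $1$ are of kind (a). Such factors, and all factors of period at most $2$, have defect $0$.
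\end{proof}

\begin{proposition}\label{pr examples}
Let $\Gamma=\mu_m$ act faithfully on $X$, fixing the origin.
\begin{enumerate}[(i)]
\item If $m=2$, then $\Mm_\Gamma(F_4)$ is not reduced.
\item If $m\ge3$ and $r\ge0$, then some $\Mm_\Gamma(\Sp(2N,\CC))$ has a connected component of dimension $2r$ that is nowhere reduced.
\item If $m\ge3$ and $r\ge1$, then some $\Mm_\Gamma(\Sp(2N,\CC))$ has a connected component of dimension $2r$ that is generically reduced but not reduced.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the trivial bundle with $\varphi=0$, and let a generator of $\Gamma$ act through an element $s\in G$ with $s^m=1$. For (i), take $s$ with centralizer $\operatorname{Spin}(9)$. Then $\fh_1$ is the spin representation, for which $A$ is not reduced by \cite[\S8]{BLLT}.

For $G=\Sp(V)$ and $m\ge3$, the skew vertices are the symplectic ones, and both skew and non-skew vertices occur. Take $\dim V_j=2r+2$ at the skew vertices. At the others take $\dim V_j=2r+1$ for (ii) and $\dim V_j=2r$ for (iii). The rank is $r$ and the defect is $1$. For general $\xi\in\fa$, the factors of $E_\xi$ are the grading of $\mathfrak{sp}(V^{(0)})$ and gradings of period at most $2$. The first has defect $1$ in (ii) and defect $0$ in (iii).
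\end{proof}

\section{The Hitchin map}\label{sc hitchin}

The description of the Hitchin fibres in \cite{FGN1,FGN2} carries over to every component $T^*Z/\Ww=(\fc\times Z)/\Ww$ of $\Mm_\Gamma(G)_\red$.

\begin{proposition}\label{pr hitchin}
The Stein factorization of the Hitchin map of this component is
\[
T^*Z/\Ww\longrightarrow\fc/\Ww\longrightarrow\fg\git G .
\]
The reduced fibre of the first map over the class of $t\in\fc$ is $Z/\Ww_t$, where $\Ww_t$ is the stabilizer of $t$. The generic fibre is $Z$.
\end{proposition}

\begin{proof}
We saw in the proof of Theorem A that the second map is finite. The first is proper, and $H^0(T^*Z/\Ww,\Oo)=\CC[\fc]^\Ww$. Taking $\Ww$-invariants is exact, so the reduced fibre is the quotient of $\Ww t\times Z$ by $\Ww$, which is $Z/\Ww_t$. Finally, $\Ww$ acts faithfully on $\fc$, because $\Lambda$ contains all the translations in $\Pi$.
\end{proof}

\appendix

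\section{Some results on exceptional gradings}

Here $\fh$ has type $E_6$, $E_7$ or $E_8$, with $m\ge3$ and $4\le2r<\dim\ft$. We prove that $B=R$. We identify $(x,y)\in U$ with $x+y\in\fh$, so that $\fa\subset\ft$. Roots have squared length $2$, and reflection groups carry their Shephard--Todd names. Recall that $B$ is a bigraded Poisson algebra containing $\CC[\fc]^W$, $\CC[\fc^\vee]^W$ and the pairing $e=\langle x,y\rangle$.

\subsection{Restricted roots}

Let $\fl$ be the derived algebra of the centralizer of $\fa$. Its grading has rank $0$, so $\dim\fl_1\le\dim\fl_0$. Let $\Sigma$ be the set of roots that do not vanish on $\fa$, and call their restrictions to $\fa$ the \emph{restricted roots}. For $\alpha\in\Sigma$, let $v_i\in\fh_i$ be the components of a root vector. The vectors $v_1$, one for each $\theta$-orbit in $\Sigma$, form a basis of a complement of $\fc\oplus\fl_1$ in $\fh_1$. Thus
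\begin{equation}\label{eq dim}
\dim\fh_1=r+\dim\fl_1+|\Sigma|/m .
\end{equation}

Let $f\in\CC[\fh_1]^{H_0}$. Its gradient $\nabla f:\fh_1\to\fh_{-1}$ is equivariant and satisfies $[x,\nabla f(x)]=0$. On $\fc\oplus\fl_1$ the function $f$ depends only on the first component. Hence $\nabla f(\fc)\subset\fc^\vee$, and for $x\in\fc$ the derivative $f''(x)$ of $\nabla f$ kills $\fl_1$. Equivariance under $v_0$ gives
\begin{equation}\label{eq hessian}
\alpha(x)\,f''(x)v_1=\alpha(\nabla f(x))\,v_{-1}.
\end{equation}

\begin{lemma}\label{lm mirror}
For $\alpha\in\Sigma$, the hyperplane $\fc\cap\ker\alpha$ is the mirror of a reflection in $W$.
\end{lemma}

\begin{proof}
By \eqref{eq hessian}, along this hyperplane all gradients lie in $\fc^\vee\cap\ker\alpha$. So $\fc\to\fc/W$ is ramified there.
\end{proof}

\begin{lemma}\label{lm types}
The space $\fa$ is spanned by a root subsystem of type $2A_2$ or $E_6$, with $m\in\{3,6\}$, or of type $D_4$, with $m\in\{4,6\}$. In type $2A_2$, $\theta$ preserves both planes.
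\end{lemma}

\begin{proof}
We use two facts on Weyl groups of type $E$ (see \cite{Ca}). First, an element of order $3$ is a Coxeter element of a subsystem $lA_2$, and $3A_2$ and $4A_2$ span $E_6$ and $E_8$. Second, the $(-1)$-eigenspace of an involution is spanned by a parabolic subsystem whose Weyl group contains $-1$. In dimensions $2$, $4$ and $6$ this subsystem is $2A_1$, $4A_1$, $D_4$ or $D_6$. The case $m=3$ follows from the first fact.

Let $m=6$, and let $\fa'\subset\ft$ be the image of $\theta^2-1$. Then $\fa$ is the $(-1)$-eigenspace of $\theta^3$ on $\fa'$. If $\fa=\fa'$, we are done. Otherwise $\fa'$ has type $E_6$ or $E_8$, and one of $\pm\theta^3$ lies in its Weyl group (both do for $E_8$). The $(-1)$-eigenspace of this element has an automorphism of order $3$ without fixed vectors, so it has type $D_4$. In the case of $E_6$ it equals $\fa$ because $\dim\fa\ge4$.

Let $m=4$, so that $\fa$ is the $(-1)$-eigenspace of $\theta^2$. In types $4A_1$ and $D_6$, both $\theta$ and $W$ act by signed permutations, so $W\subset G(4,1,r)$. In type $4A_1$, the subsystem is conjugate to a set of simple roots containing the three neighbours of the branch node, and that node restricts to a multiple of $(1,1,1,0)$. In type $D_6$, a spin weight is a restricted root. Neither defines a mirror of $G(4,1,r)$, which contradicts Lemma \ref{lm mirror}.
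\end{proof}

The standard branching rules give the following data. Lists of three entries refer to $E_6$, $E_7$, $E_8$ in this order.
\begin{itemize}
\item \emph{Type $2A_2$.} The restricted roots involving both planes are the weights of $\mathbf3\otimes\mathbf3$ and its dual, with multiplicity $3$, and those of $\mathbf3\otimes\mathbf3^*$ and its dual, with multiplicity $0,1,3$. Also $\fl=\mathfrak{sl}_3,\ \mathfrak{sl}_3,\ \mathfrak{sl}_3^2$.
\item \emph{Type $D_4$.} The restricted roots form a system $F_4$. Long roots have multiplicity $1$ and short roots have multiplicity $2,4,8$. In $E_8$ one has $\fl=\mathfrak{so}_8$.
\item \emph{Type $E_6$.} The restricted roots are the roots of $E_6$ and the weights of $\mathbf{27}$ and its dual. One has $\fl=0$ in $E_7$ and $\fl=\mathfrak{sl}_3$ in $E_8$.
\end{itemize}
In type $E_6$, the group $W$ lies in the centralizer $G_{26}$ of $\theta$ in the automorphism group of the root system. The restricted roots account for all $21$ mirrors of $G_{26}$, and the pointwise stabilizers of these have prime order. So $W=G_{26}$ by Lemma \ref{lm mirror}.

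\begin{lemma}\label{lm order3}
Let $\fh$ have type $E_7$ or $E_8$, and let $\fa$ have type $2A_2$ or $E_6$.
\begin{enumerate}[(i)]
\item If $m=3$, then $\theta$ is trivial on $\fl$, and $(\fh_0,\fh_1)$ is given by the table
\[
\begin{array}{c|cc}
 & \fa \text{ of type } 2A_2 & \fa\text{ of type }E_6\\ \hline
E_7 & (A_1D_5T_1,\ \mathbf2\otimes\mathbf{16}\oplus\mathbf{10}) & (A_2A_5,\ \mathbf3\otimes\mathbf{15})\\
E_8 & (D_7T_1,\ \mathbf{64}\oplus\mathbf{14}) & (A_2E_6,\ \mathbf3\otimes\mathbf{27}).
\end{array}
\]
\item If $m=6$, then $\theta$ acts on each simple factor of $\fl$ as an outer involution. Moreover $\fc$ is a Cartan subspace for $\theta^2$, and $B$ contains the algebra $B$ of $\theta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Kac's classification \cite[Chapter 8]{Ka}, the automorphisms of order $3$ have the following fixed algebras, with $\dim\fh_1$ in brackets:
\begin{align*}
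E_7:&\quad E_6T_1\ (27),\quad D_6T_1\ (33),\quad A_6T_1\ (42),\quad A_1D_5T_1\ (42),\quad A_2A_5\ (45);\\
E_8:&\quad E_7T_1\ (57),\quad D_7T_1\ (78),\quad A_2E_6\ (81),\quad A_8\ (84).
\end{align*}
In the four cases of the table, $r+|\Sigma|/3$ is $42$, $45$, $78$ and $81$. A factor $\mathfrak{sl}_3$ of $\fl$ adds $0$ to \eqref{eq dim} if $\theta$ is trivial on it, and $2$ otherwise. This leaves only the entries of the table and $A_6T_1$. The latter has rank at most $1$: it has an open orbit on the summand $\Lambda^3\CC^7$, and the stabilizer $G_2$ has orbits of codimension $1$ on the other summand $\CC^7$.

(ii) The automorphism $\theta^3$ acts as $-1$ on $\fa$, so it sends each restricted root space to its dual. The standard representation of each factor of $\fl$ is such a root space. Hence $\theta$ preserves each factor and is outer on it. An outer automorphism of $\mathfrak{sl}_3$ of order $6$ has $\dim\fl_1=2>\dim\fl_0=1$, so $\theta^2$ is trivial on $\fl$. The centre of the centralizer of $\fa$ has dimension at most $\dim\fa+1$, so $\fc$ is a Cartan subspace for $\theta^2$. Finally, invariants for $\theta^2$ restrict to invariants for $\theta$.
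\end{proof}

\subsection{Gradings of rank two}

In dual coordinates on $\fc$ and $\fc^\vee$, put $p_{a,b}=x_1^ay_1^b+x_2^ay_2^b$.

\begin{lemma}\label{lm monomial}
Suppose that $p_{2,2}\in B$. If $W=G(k,1,2)$, then $B=R$. If $W=G(2h,2,2)$ and $q=x_1^hy_2^h+x_2^hy_1^h$ lies in $B+S^2C$, where $C=\CC[xy,x^{2h},y^{2h}]$, then $B=R$.
\end{lemma}

\begin{proof}
Put $k=2h$ in the second case. The $p_{j,j}$ are polynomials in $e=p_{1,1}$ and $p_{2,2}$. The bracket $\{p_{k,0},p_{a,b}\}$ equals $\pm kb\,p_{a+k-1,b-1}$, and symmetrically for $p_{0,k}$. So $B$ contains all $p_{a,b}$ with $a\equiv b \bmod k$, and these generate the invariants of $G(k,1,2)$.

In the second case it follows that $q\in B$. Put $X_i=x_i^h$ and $Y_i=y_i^h$. As a module over $S^2C$, the ring $R$ is generated by $1$, $X_1X_2$, $Y_1Y_2$, $q$ and the products $(c_1-c_2)(X_1Y_2-X_2Y_1)$, where $c_i$ is $x_iy_i$, $X_i^2$ or $Y_i^2$. The first product is a non-zero multiple of $\{p_{2,2},q\}$. The second equals $p_{k,0}\,q-2X_1X_2\,p_{h,h}$, and the third is similar.
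\end{proof}

\begin{proposition}\label{pr 2A2}
If $\fa$ has type $2A_2$, then $B=R$.
\end{proposition}

\begin{proof}
Choose coordinates in which the weights of the two representations $\mathbf 3$ are $\eta x_i+\eta^{-1}y_i$ with $\eta^3=1$. Then $W\subset G(6,1,2)$. The automorphism $\theta^2$ is induced by an element of $H_0$, as Kac's normal form shows, so $W$ contains the scalars of order $3$.

For $E_6$, change the sign of $(x_2,y_2)$. Lemma \ref{lm mirror} gives $W\supset G(3,1,2)$. Equality holds because $W$ preserves the restricted weights of $\mathbf{27}$. Now $p_{2,2}$ is a multiple of $\{p_{3,0},p_{0,3}\}$, and Lemma \ref{lm monomial} applies.

For $E_7$ and $E_8$, Lemma \ref{lm mirror} gives $W\supset G(6,2,2)$. To prove that $p_{2,2}\in B$ we may take $m=3$, by Lemma \ref{lm order3}(ii). Let $Q$ and $Q^*$ be the quadratic forms on the summand $\mathbf{10}$ or $\mathbf{14}$ of $\fh_1$ and on its dual. The product $Q(x)Q^*(y)$ is invariant. Its restriction to $\fa$ is non-zero, because $\fl_1=0$ makes $H_0\fc$ and $H_0\fc^\vee$ dense in $\fh_1$ and $\fh_{-1}$. It is not a multiple of $e^2$, since $e$ is irreducible. As $e^2$ and $p_{2,2}$ span $R$ in bidegree $(2,2)$, we get $p_{2,2}\in B$.

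For $E_7$, the coefficient of $x_1^3y_2^3$ in $\tr\bigl((\ad x)^3(\ad y)^3\bigr)$ is $18(3-1)\ne0$. So $W=G(6,2,2)$ and Lemma \ref{lm monomial} applies.

For $E_8$ it suffices to show that $W=G(6,1,2)$. The roots orthogonal to the second plane form a system $E_6$, whose Weyl group contains minus the diagram automorphism. This gives $g\in H$ which acts on $\fc$ as $\operatorname{diag}(-1,1)$ and exchanges the factors of $\fl$. By Lemma \ref{lm order3}, $\theta$ acts on the two factors in conjugate ways. So we can correct $g$ by an inner automorphism of $\fl$ to make it commute with $\theta$ on $\fa\oplus\fl$. Then $g^{-1}\theta(g)$ lies in the centre $S$ of the corresponding Levi subgroup. Since $\theta-1$ is surjective on $S$, we may assume that $g\in H^\theta$. This group is connected, because $H$ is simply connected.
\end{proof}

\begin{proposition}\label{pr D4}
If $\fa$ has type $D_4$, then $B=R$.
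\end{proposition}

\begin{proof}
Let $2T\subset 2O$ be the binary tetrahedral and octahedral groups. Identify $\fa$ with the complexified quaternions, so that the short roots form $2T$ and the long roots form $\sqrt2\,(2O\setminus2T)$. Up to conjugacy in $W(F_4)$, $\theta$ is right multiplication by an element of order $m$ of $2T$. Its centralizer is
\[
G_5=\mu_6\cdot2T\quad(m=6),\qquad G_8=\{cg: g\in2O,\ c^4=\operatorname{sgn}g\}\quad(m=4),
\]
where $\operatorname{sgn}$ has kernel $2T$. By Lemma \ref{lm mirror}, every mirror of this centralizer is a mirror of $W$. Hence $W$ is $G_5$, $G_8$, $G(4,1,2)$ or $G(4,2,2)$.

\emph{The monomial groups.} Let $f$ and $f^*$ be the invariants on $\fh_1$ and $\fh_{-1}$ extending $p_{4,0}/4$ and $p_{0,4}/4$. The six mirrors are $x_i=0$ and $x_1=\eta x_2$ with $\eta^4=1$. Each comes from the same number $4l$ of roots. By \eqref{eq hessian}, the invariant $\tr\bigl((f^*)''(y)f''(x)\bigr)$ restricts to
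\[
9p_{2,2}+l\,p_{2,2}+l\sum_{\eta^4=1}\frac{x_1^3-\eta^3x_2^3}{x_1-\eta x_2}\cdot\frac{y_1^3-\eta^{-3}y_2^3}{y_1-\eta^{-1}y_2}=(9+3l)p_{2,2}+2le^2 .
\]
So $p_{2,2}\in B$. For $G(4,2,2)$, the same argument in the coordinates $(x_1\pm x_2)/\sqrt2$ gives $(x_1y_2+x_2y_1)^2\in B$. Lemma \ref{lm monomial} applies in both cases.

\emph{Generators for $G_5$ and $G_8$.} Write $\fa=\CC^2\otimes\CC^2$. The quadric $e=0$ consists of the tensors $v\otimes(s,t)$, where $s,t$ are eigencoordinates for $\theta$. The binary forms invariant under $2T$ are generated by Klein's forms $\Phi,\Psi,\chi$, of degrees $6,8,12$. Here $\chi$ is the Jacobian of $\Phi$ and $\Psi$, and there is a linear relation among $\Phi^4,\Psi^3,\chi^2$ with non-zero coefficients. The group $2O$ fixes $\Psi$ and acts on $\Phi$ and $\chi$ by $\operatorname{sgn}$.

So $R/eR$ is spanned by the functions $\Phi^i\Psi^j\chi^l s^at^b$ with $a+b=6i+8j+12l$, subject to
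\[
j\le2,\ \ a-b\equiv0\bmod 6\quad(G_5),\qquad i\le3,\ \ a-b\equiv4(i+l)\bmod8\quad(G_8).
\]
These conditions give $|a-b|\le6i+6j+12l$ for $G_5$ and $|a-b|\le4i+8j+12l$ for $G_8$. Hence each of these functions is a product of invariant ones with $i+j+l=1$. For a binary form $F$, write $F_{a,b}$ for its polarization of bidegree $(a,b)$, which restricts to $F(v)s^at^b$. Then $R$ is generated by $e$, $\CC[\fc]^W$, $\CC[\fc^\vee]^W$ and the following elements, together with those obtained by exchanging $a$ and $b$:
\[
\Phi_{3,3},\ \Psi_{7,1},\ \Psi_{4,4},\ \chi_{9,3},\ \chi_{6,6}\quad(G_5),\qquad \Phi_{5,1},\ \Psi_{4,4},\ \chi_{8,4}\quad(G_8).
\]
Modulo $e$, the bracket $\{F_{a,b},F'_{c,d}\}$ is a non-zero constant times $ad+bc$ times the polarized Jacobian of $F$ and $F'$, as one checks on powers of linear forms. So the elements $\chi_{a,b}$ above are obtained from the brackets $\{\Phi_{a-3,b-3},\Psi_{4,4}\}$. It remains to find the generators of degrees $6$ and $8$ in $B$, modulo $e$.

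Let $\sigma_d$ and $\lambda_d$ be the sums of the $d$-th powers of the short and of the long roots. On the quadric, $\sigma_d$ is a multiple of the reproducing kernel of the $2T$-invariant forms of degree $d$. Thus $\sigma_6$ and $\sigma_8$ are non-zero multiples of $\Phi(v)\Phi(s,t)$ and $\Psi(v)\Psi(s,t)$. Also $\lambda_6=-8\sigma_6$ and $\lambda_8=16\sigma_8$ there.

The zeros of $\Phi$ and $\Psi$ are the vertices of an octahedron and of a cube. For $m=6$, it follows that $\Phi(s,t)$ and $\Psi(s,t)/st$ are multiples of forms $(s^3-\beta t^3)(s^3-\gamma t^3)$. For $m=4$, $\Phi(s,t)$ is a multiple of a form $st(s^4-\beta t^4)$, and $\Psi(s,t)$ of a form $(s^4-\beta t^4)(s^4-\gamma t^4)$. In each instance the constants are non-zero and $|\beta|\ne|\gamma|$. So all the required generators occur among the bihomogeneous components of $\sigma_6$ and $\sigma_8$. It suffices to find $\sigma_6$ and $\sigma_8$ in $B$, modulo $e$.

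\emph{Construction of the invariants.} We have $\tr(\ad\xi)^d=\lambda_d+N\sigma_d$ on $\fa$, with $N=2,4,8$. This gives $\sigma_8$ always, and $\sigma_6$ unless $\fh$ has type $E_8$. In that case take dual bases $u_b,u^b$ of $\fh$, and for $0<j<m$ consider the $H_0$-invariant
\[
F_j(\xi)=\sum_b\tr\bigl(\ad u_b\ \ad\theta^ju^b\ (\ad\xi)^6\bigr).
\]
No restricted root is fixed by $\theta^j$. So for $\xi\in\fa$ only the part of the sum coming from $\fa\oplus\fl$ contributes. Put $c_j=\cos(2\pi j/m)$ and $t_j=\tr(\theta^j|\fl)$. The algebra $\fl=\mathfrak{so}_8$ acts trivially on the long root spaces, and its trace form on each short root space is twice our form. Hence
\[
F_j|_\fa=2c_j\lambda_6+(8c_j+2t_j)\sigma_6\equiv(2t_j-8c_j)\sigma_6 \pmod e .
\]
If $t_j=4c_j$ for all $0<j<m$, then
\[
\dim\fl_1-\dim\fl_0=\frac1m\sum_{j=1}^{m-1}(\zeta^{-j}-1)\,4c_j=2,
\]
which is impossible in rank $0$. So some $F_j$ gives $\sigma_6$.
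\end{proof}

\subsection{Gradings of rank three}

Let $\fa$ have type $E_6$. Since $W=G_{26}$ for both periods, Lemma \ref{lm order3}(ii) allows us to assume that $m=3$. The first proof below uses a Koszul complex on a homogeneous vector bundle, of the kind studied by Ginzburg \cite{Gi}.

\begin{proposition}\label{pr E7}
If $\fa$ has type $E_6$ and $\fh$ has type $E_7$, then $B=R$.
\end{proposition}

\begin{proof}
The centralizer of $\fa$ is $\ft=\fa\oplus\ft_0$. Let $\lambda$ be a cocharacter spanning $\ft_0$, and indicate $\lambda$-weights by superscripts. Then $\fh^0=\mathfrak e_6\oplus\ft_0$, and each $\fh_i^{>0}$ has dimension $9$. Let $P\subset H_0$ be the parabolic subgroup with Lie algebra $\mathfrak p=\fh_0^{\ge0}$, and let $L$ be its Levi subgroup. Since $\Lie L=\mathfrak{sl}_3^3\oplus\ft_0$, a character of $L$ is determined by its $\lambda$-weight. So the characters $\det\fh_i^{>0}$ all coincide.

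Consider the proper map $\pi:\widetilde U=H_0\times^PU^{\ge0}\to U$. The function $\mu\circ\pi$ is a section of the subbundle $\mathcal P\subset\fh_0\otimes\Oo_{\widetilde U}$ with fibre $\mathfrak p$. Let $\widetilde\Kk$ be its Koszul complex, and let $\Kk$ be the Koszul complex of $\mu$. Restriction gives a map $\iota:\Kk\to R\pi_*\widetilde\Kk$.

By the equality of characters, $\omega_{\widetilde U}\otimes\det\mathcal P$ is equivariantly trivial. Moreover
\[
\dim\widetilde U-\dim\mathfrak p=81-34=90-43=\dim U-\dim\fh_0 .
\]
So the Grothendieck duals of $\Kk$ and $\widetilde\Kk$ are $\Kk[47]$ and $\widetilde\Kk[47]$. The twists for the scaling action on $U$ also agree, since $90-2\cdot43=72-2\cdot34$. The dual of $\iota$ is therefore an $H_0\times\CC^*$-equivariant map $R\pi_*\widetilde\Kk\to\Kk$. It induces a degree-preserving map
\[
\tau:\CC[U^0]^L=\CC[\widetilde U]^{H_0}\longrightarrow\mathbb H^0(\widetilde U,\widetilde\Kk)^{H_0}\longrightarrow H^0(\Kk)^{H_0}=A .
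\]

We evaluate $\tau(f)$ at a point $\xi=(x,y)\in\fa$ at which no root vanishes on both $x$ and $y$. The orbit of $\xi$ is closed, so $\xi$ is a vector of minimal length for some maximal compact subgroup of $H_0$. Every point of $\pi^{-1}(\xi)$ can be written $[g,g^{-1}\xi]$ with $g$ in this subgroup. Minimality forces $g^{-1}\xi\in U^0$. Then $g^{-1}\ft$ contains $\ft_0$, so $g^{-1}\fc$ is a Cartan subspace of $\fh^0$. After multiplying $g$ by an element of $L$, it normalizes $\fc$. So the fibre is finite, and its points have the form $[g,w\xi]$ with $w\in W$.

The sequence $0\to\fh_0^{<0}\to U^{<0}\to\fh_0^{<0}\to0$, given by the action at $\xi$ and by $d\mu_\xi$, is a sum of Koszul complexes of the non-zero vectors $(\alpha(x),\alpha(y))$. It is therefore exact. So near each point of the fibre, $\pi$ is an embedding of codimension $9$, and its image is cut out transversally by the components of $\mu$ modulo a local extension of $\mathcal P$. Thus $\iota$ is a quasi-isomorphism onto the summand of each branch. Its dual then acts on $H^0$ of that summand by a unit $c$.

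The function $\xi\mapsto c([1,\xi])$ is holomorphic and homogeneous of degree $0$ outside a subset of codimension $2$ of $\fa$. So it is a non-zero constant. By equivariance, $\tau(f)(\xi)$ is this constant times the sum of $f$ over $\pi^{-1}(\xi)$.

Given $F\in R$, Theorem \ref{tm known}(ii), applied to $\mathfrak e_6$, provides $f\in\CC[U^0]^L$ with $f|_\fa=F$. Then $\tau(f)|_\fa$ is a non-zero multiple of $F$.
\end{proof}

\begin{proposition}\label{pr E8}
If $\fa$ has type $E_6$ and $\fh$ has type $E_8$, then $B=R$.
\end{proposition}

\begin{proof}
Here $U$ is the sum of three copies of $\mathbf{27}$ and three copies of its dual. Let $\alpha$ be the highest root of the factor $\mathfrak e_6$ of $\fh_0$, and grade $U$ by the coroot of $\alpha$. The centralizer of the corresponding $\mathfrak{sl}_2$ in $\fh$ is $\mathfrak e_7$, with the grading $A_2A_5$. Its rank is at least $45-43=2$, hence equal to $3$ by Lemma \ref{lm order3}(i). So we may take $\fa\subset U^0$.

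A point of $U^0$ consists of skew-symmetric $6\times6$ matrices $x_1,x_2,x_3,y_1,y_2,y_3$. Let $I=\CC[U^0]^{\SL_6}$, and let $I'\subset I$ be the image of $\CC[U]^{E_6}$. Let $J\subset I$ be the ideal of the locus where $\sum x_iy_i$ is scalar, which contains $\fa$. We shall prove that $I=I'+J$. Taking $\SL_3$-invariants then reduces the statement to Proposition \ref{pr E7}.

\emph{Step 1.} We claim that the part of positive degree of $Q=I/I'_+I$ is a quotient of the sum of the irreducible $\GL_3\times\GL_3$-modules with shapes
\begin{equation}\label{eq shapes}
(111;111),\quad(211;211),\quad(311;311),\quad(321;111),\quad(111;321).
\end{equation}
Let $P\subset E_6$ be the parabolic subgroup of the grading, let $\widetilde U=E_6\times^PU^{\ge0}$, and let $\mathcal N$ be the bundle on $E_6/P$ with fibre $(U/U^{\ge0})^*$. Then $I=\CC[\widetilde U]^{E_6}$. We use the method of Kempf and Weyman \cite[Theorem 5.1.2]{Wy}: if $H^\ell(\Lambda^i\mathcal N)=0$ for $\ell>i$, then $\CC[\widetilde U]$ is a quotient of $\bigoplus_iH^i(\Lambda^i\mathcal N)\otimes\CC[U]$.

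As an $\SL_6$-module, the fibre of $\mathcal N$ is the sum of three copies of $\CC^6$ and three of its dual. So the irreducible summands of $\Lambda^i\mathcal N$ have highest weights $\beta=-\frac i2\alpha+\kappa$. Here $\kappa\in\ZZ^6$ represents a weight of $\mathfrak{sl}_6$ and satisfies
\[
|\kappa_j|\le3,\qquad \textstyle\sum_j|\kappa_j|\le i .
\]
Suppose that such a summand has cohomology in a degree $\ell\ge i>0$. By Bott's theorem, $\beta=w\omega-\sum_{\gamma\in\mathcal I}\gamma$, where $\omega$ is the highest weight of the cohomology and $\mathcal I=\{\gamma>0:w^{-1}\gamma<0\}$ consists of $\ell$ roots of the nilradical. These roots are $\alpha$ and the $\frac12\alpha-\varepsilon_T$, where $T\subset\{1,\dots,6\}$ has three elements and $\varepsilon_T$ is its indicator vector.

Pair $\beta$ with $\alpha$. If $\alpha\in\mathcal I$ we get $i\ge\ell+1$, so $\alpha\notin\mathcal I$. Thus $\mathcal I$ is a family of $\ell$ triples. It is closed under decreasing an element and contains no complementary pair. Modulo $(1,\dots,1)$ we have $\kappa=\kappa'+\sum_T\varepsilon_T$, where $\kappa'$ is the $\mathfrak{sl}_6$-part of $w\omega$ and is dominant.

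If every triple met $\{1,2,3\}$ at least twice, we would have
\[
\kappa_1+\kappa_2+\kappa_3-\kappa_4-\kappa_5-\kappa_6\ge\ell+2>i,
\]
which is impossible. So the family contains $\{1,4,5\}$. Hence it contains the six triples that contain $1$ but not $6$, and none of their complements. This gives $\kappa_1-\kappa_6=6+\kappa'_1-\kappa'_6$, so $\kappa'=0$ and $\kappa_1=-\kappa_6=3$. Now $w\omega$ is a non-negative multiple of $\alpha$. If it were non-zero, $w$ would fix $\alpha$ and $\mathcal I$ would be empty. So $\omega=0$ and $i=\ell$.

The remaining triples are the first $p$ of $126,136,146,156$ and the first $q$ of $234,235,245,345$, with $p+q\le4$. Then
\[
(\kappa_2,\dots,\kappa_5)=(q-p)(1,1,1,1)+(1^p,0^{4-p-q},(-1)^q),
\]
and the absolute values of these entries sum to at most $p+q$. This forces $p=q$ or $\{p,q\}=\{1,2\}$. The resulting weights are
\begin{gather*}
(3,0,0,0,0,-3),\qquad(3,1,0,0,-1,-3),\qquad(3,1,1,-1,-1,-3),\\
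(3,2,1,0,0,-3),\qquad(3,0,0,-1,-2,-3).
\end{gather*}
Each has $\sum|\kappa_j|=i$. By the Cauchy formula, its multiplicity space has as shapes the transposes of its positive and negative parts. The cohomology is a trivial $E_6$-module, so taking invariants proves the claim.

\emph{Step 2.} Let $\overline Q=I/(I'_+I+J)$. By Nakayama's lemma it suffices to show that $\overline Q$ vanishes in positive degrees. It is spanned by complete contractions of the $x_i$ and $y_j$, and it obeys two rules. By \eqref{eq shapes}, a contraction of positive degree that omits one of the six letters is zero. A contraction containing $\sum x_iy_i$ or $\sum y_ix_i$ is also zero, because modulo $J$ this matrix is a scalar belonging to $I'_+$.

In bidegrees $(3,3)$ and $(6,3)$, each $y_j$ occurs once, and permuting the labels of the $y_j$ changes only the sign. By the first fundamental theorem we may assume that some $x_l$ is contracted with some $y_j$, and after relabelling $j=l$. Replacing $x_ly_l$ by $-\sum_{i\ne l}x_iy_i$ removes $y_l$, so the contraction is zero. Bidegree $(3,6)$ is symmetric.

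Now consider bidegree $(d,d)$, first for $d=4$ and then for $d=5$. Under the diagonal $\GL_3$, the module in \eqref{eq shapes} is $\operatorname{End}(S^{d-3}\CC^3)$. It is generated by the projector onto the highest weight line. So we need only consider contractions in which each of $x_2,x_3,y_2,y_3$ occurs once. Products of traces vanish by the cases of lower degree.

Let $t(a,b;a',b')$ be the class of $\tr(x_{i_1}y_{j_1}\cdots x_{i_d}y_{j_d})$, where $i_a=j_{a'}=2$, $i_b=j_{b'}=3$, all other indices are $1$, and positions are taken modulo $d$. Polarizing words without $x_3$ or without $y_3$ shows that $t$ is skew in $(a,b)$ and in $(a',b')$, and that
\[
\textstyle\sum_{b\ne a}t(a,b;a',b')=0 .
\]
By the two rules, $t$ vanishes when $x_3$ and $y_3$ are adjacent. By skew-symmetry, it therefore vanishes unless $\{a',b'\}$ is disjoint from $\{a-1,a,b-1,b\}$. For $d=4$ this never happens. For $d=5$ and given $a,a',b'$, it happens for at most one $b$, and the displayed relation shows that this term is zero too.
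\end{proof}

\end{document}
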